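\documentclass[twocolumn,aps,prd,nofootinbib,floatfix]{revtex4}

\usepackage{amsmath,slashed}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\qqbar}{\ensuremath{{q\bar q}}}
\newcommand{\ttbar}{\ensuremath{{t\bar t}}}
\newcommand{\mttbar}{\ensuremath{m_{t\bar t}}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\def\d{{\rm d}}

\begin{document}

\title{\boldmath A spin sum rule for enhancing the \ttbar\ charge asymmetry at ATLAS and CMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We show that the \ttbar\ charge asymmetry is carried entirely by spin-triplet pairs. This holds point by point in phase space for the standard model at ${\cal O}(\alpha_s^3)$, hard radiation included, for the leading electroweak terms, and for $Z'$, axigluon, and scalar exchange. A cut on the opening angle of the two spin analyzers therefore multiplies the asymmetry of any sample selected by its top momenta by a factor that depends on one measurable spin correlation. For the inclusive dilepton sample the factor is 1.5 at 21\% efficiency and tends to 1.75. Using this angle strictly improves on the best possible selection on momenta, both at equal efficiency and in statistical power. For $s$-channel new physics a helicity cut gives a factor of up to 2.9, and in the forward limit it removes the $gg$ dilution completely. We also find the exact optimum for an axial coupling, and a way to measure the asymmetry without comparing event counts. The results are analytic and at parton level.

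\end{abstract}

\maketitle

\section{Introduction}

The ATLAS collaboration has found $4.7\sigma$ evidence for a charge asymmetry in \ttbar\ production at 13~TeV~\cite{ATLAS},
\beq\label{Acdef}
A_c = \frac{N(\Delta>0)-N(\Delta<0)}{N(\Delta>0)+N(\Delta<0)} = 0.0068\pm0.0015\,,
\eeq
where $\Delta=|y_t|-|y_{\bar t}|$. The standard model (SM) predicts $0.0064^{+0.0005}_{-0.0006}$~\cite{ATLAS,Czakon}. The effect~\cite{KR} is small mainly because most pairs come from gluon fusion, which adds only to the denominator. Inclusive measurements are becoming limited by systematic effects~\cite{status}, so selections with a larger $A_c$ are valuable even if they keep fewer events. Everything below also holds if $\Delta$ is defined with pseudorapidities.

Arguin, Freytsis, and Ligeti~\cite{AFL} showed that a forward top and a large \mttbar\ are complementary ways to reach this goal. At 7~TeV their tightest cuts raise the SM asymmetry from 0.011 to 0.041, and they left the optimization of the selection open. Other methods use the longitudinal velocity of the pair~\cite{boost}, its transverse momentum~\cite{KR2}, event weights~\cite{Bodek}, or a fit in mass, boost, and scattering angle~\cite{CMSfit}. All of these rely on the top momenta, so none can beat the optimal function of those momenta.

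The top spins carry further information. It is well known that tree-level \qqbar\ annihilation produces a triplet, while gluon fusion near threshold produces a singlet~\cite{MP,AdN}. The closest work to ours is by Bai and Han~\cite{BH}, who used spin variables to separate the two channels and so enhance the asymmetry. They built a likelihood from simulated distributions for each of three new physics models, and did not treat the SM asymmetry. Helicity-resolved asymmetries from four-quark operators appear in Ref.~\cite{JKYY}, and spin correlations weighted with the sign of $\Delta$ in Ref.~\cite{BCS}. The spin density matrices are known at next-to-leading order~\cite{BBSU,BS}, but to our knowledge the sum rule derived here has not been noticed.

In this paper we prove that singlet pairs have no charge asymmetry at the order at which the SM generates one. This fixes the response of $A_c$ to a spin cut without any knowledge of the parton distributions, of the loop amplitudes, or of which model is at work. We use the narrow width approximation and assume that the acceptance for the decay products has been corrected for, as in spin correlation measurements~\cite{CMSspin}. We have not performed a simulation, and we make no claim about detector-level uncertainties.

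\section{Models}

We consider the SM and the three benchmarks of Ref.~\cite{AFL}: (i) a $Z'$ with a right-handed $ut$ coupling~\cite{Zp}; (ii) an axigluon~\cite{axi}; and (iii) a scalar triplet diquark~\cite{diq}. As there, the new particles enter through tree-level $\qqbar\to\ttbar$ exchange. Their masses and couplings are arbitrary.

Let $x$ denote the momenta of the $t$, the $\bar t$, and any other partons, and let $\bar x$ be the same point with $p_t\leftrightarrow p_{\bar t}$. Let $R(x)$ be the $4\times4$ spin density matrix of the pair, summed over channels with their parton luminosities and normalized to $\Tr R=\d\sigma/\d x$. Spins are defined in the rest frames reached by pure boosts from the \ttbar\ frame. On the half of phase space with $\Delta>0$ we define
\beq
R_\pm(x)=R(x)\pm R(\bar x)\,,\qquad \sigma_\pm=\int\!\d x\,\Tr R_\pm\,.
\eeq
The integral runs over any infrared safe selection that is symmetric under $x\leftrightarrow\bar x$, and $A_c=\sigma_-/\sigma_+$. We write $|0\rangle$ for the singlet and $|\hat d\rangle$ for the triplet state with zero spin along $\hat d$. Our central result is
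\beq\label{rule}
\langle 0|R_-(x)|0\rangle=0\,.
\eeq
It holds in the SM at orders $\alpha_s^3$, $\alpha^2$, and $\alpha\alpha_s^2$, and in the three benchmarks including the squared new physics amplitudes.

To prove it, note that $\bar u(p_t)\gamma_5v(p_{\bar t})$ is nonzero only for the singlet. The singlet component of a top line $\bar u\,\Gamma v$ is therefore, up to a factor that depends only on \mttbar,
\beq
T[\Gamma]=\Tr\big[\Gamma\,(\slashed p_{\bar t}-m_t)\gamma_5(\slashed p_t+m_t)\big]\,.
\eeq
With $P=p_t+p_{\bar t}$, the matrix that multiplies $\Gamma$ equals $-\gamma_5(\slashed p_{\bar t}\slashed p_t+m_t\slashed P+m_t^2)$. For a single vertex this gives
\beq\label{one}
T[\gamma^\mu]=0\,,\qquad T[\gamma^\mu\gamma_5]=-4m_tP^\mu\,.
\eeq
So one gluon or photon cannot create a singlet. Neither can one $Z$ boson coupled to a conserved light-quark current.

Next attach two vector bosons with incoming momenta $q_{1,2}$ and polarization vectors or currents $e_{1,2}$, where $q_1+q_2=P$. With the totally antisymmetric symbol $[a,b,c,d]=\Tr(\slashed a\slashed b\slashed c\slashed d\gamma_5)$, we have
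\begin{align}
&T\big[\slashed e_1(\slashed p_t-\slashed q_1+m_t)\slashed e_2\big]\nonumber\\
&\quad=-m_t\big([e_1,e_2,p_t-q_1,P]+[e_1,e_2,p_{\bar t},p_t]\big)\nonumber\\
&\quad=m_t\,[e_1,e_2,q_1,q_2]\,.
\end{align}
This does not depend on how $P$ is shared between the $t$ and the $\bar t$, and it is the same for the crossed diagram. The singlet amplitude for two gluons is thus
\beq\label{two}
{\cal M}_0\propto m_t\,[e_1,e_2,q_1,q_2]\left(\frac{T^aT^b}{d_1}+\frac{T^bT^a}{d_2}\right),
\eeq
where $d_i=(p_t-q_i)^2-m_t^2$. Since $p_{\bar t}-q_1=q_2-p_t$, the exchange $x\leftrightarrow\bar x$ only interchanges $d_1$ and $d_2$.

There are three types of contribution through ${\cal O}(\alpha_s^3)$. The $gg$ channel is symmetric by charge conjugation, which leaves $\proj{0}$ unchanged. The Born and virtual terms in $\qqbar\to\ttbar$ contain the Born amplitude as a factor, so their singlet entries vanish by Eq.~(\ref{one}). There remain $\qqbar\to\ttbar g$ and its crossings $qg\to\ttbar q$ and $\bar qg\to\ttbar\bar q$. In each of these, three of the five diagrams have one vertex on the top line and drop out. The other two give Eq.~(\ref{two}), with $e_1$ the light-quark current and $e_2$ the gluon polarization. In the squared amplitude the light-quark line supplies $\delta^{aa'}$ and the external gluon supplies $\delta^{bb'}$. Using $\Tr(T^aT^bT^bT^a)=16/3$ and $\Tr(T^aT^bT^aT^b)=-2/3$, we obtain
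\beq\label{sym}
\sum|{\cal M}_0|^2\propto\sum\big|[e_1,e_2,q_1,q_2]\big|^2
\left(\frac{4}{d_1^2}+\frac{4}{d_2^2}-\frac{1}{d_1d_2}\right),
\eeq
which is symmetric in $d_1\leftrightarrow d_2$. Soft and collinear poles, and the mass factorization terms, multiply the \qqbar\ or $gg$ Born matrices. The singlet entries of these are zero and symmetric, respectively, so no asymmetric remainder is left. This proves Eq.~(\ref{rule}) in QCD. In the language of Ref.~\cite{KR}, the asymmetry is an interference between one and two gluons on the top line, and the one-gluon amplitude has no singlet part.

The electroweak terms~\cite{HP} follow in the same way. (We omit initial $b$ quarks, whose distribution equals that of the $\bar b$, and real $W$, $Z$, and Higgs emission.) Each two-body \qqbar\ term at ${\cal O}(\alpha^2)$ or ${\cal O}(\alpha\alpha_s^2)$ has a factor with a single vertex. With a real photon, the bracket in Eq.~(\ref{two}) becomes $T^a(1/d_1+1/d_2)$, which is symmetric. With a real gluon, a singlet in the QCD--electroweak interference needs two vertices on the top line in both amplitudes, and the light-quark color factor is then $\Tr\,T^a=0$. Weak corrections to $gg\to\ttbar$ give a singlet rate that is even in $\cos\theta$ by Bose symmetry, and the $\gamma g$ channel is symmetric by charge conjugation.

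We now turn to new physics. The axigluon amplitude is a product of two currents. The $Z'$ amplitude, including the longitudinal part of its propagator, and the diquark amplitude take the same form after a Fierz transformation. For each color structure and quark helicity,
\beq\label{cc}
{\cal M}=J_\mu\,\bar u\,\gamma^\mu(F_V+F_A\gamma_5)\,v\,,
\eeq
where $J$ is the light-quark current and the complex form factors $F_{V,A}$ may depend on $\hat s$ and $\hat t$. Since $J\cdot P=0$, Eq.~(\ref{one}) shows that there is no singlet, and Eq.~(\ref{rule}) follows. The same is true of all four-quark operators built from vector and axial currents.

A second rule holds for $s$-channel exchange. In the \ttbar\ frame $J\propto(0,\vec\epsilon\,)$, with $\vec\epsilon$ transverse to the quark direction $\hat p$. Let $\hat k$ be the top direction, $\beta$ its speed, and $\gamma=(1-\beta^2)^{-1/2}$. Reducing Eq.~(\ref{cc}) to two-component spinors gives the triplet state
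\beq\label{psi}
\vec\psi=F_V\big[\vec\epsilon-(1-\gamma^{-1})(\hat k\cdot\vec\epsilon\,)\,\hat k\big]+i\beta F_A\,\hat k\times\vec\epsilon\,.
\eeq
The first structure is even in $\hat k$, and the second is odd and orthogonal to $\hat k$. If $F_{V,A}$ do not depend on the scattering angle, $R_-$ consists only of their interference, so
\beq\label{rule2}
\langle\hat k|R_-|\hat k\rangle=0\qquad\mbox{($s$-channel or contact terms)}\,.
\eeq
This is implicit in the helicity cross sections of Ref.~\cite{JKYY}. We do not claim it for the SM asymmetry.

Finally, we need the symmetric Born matrices. Write $\hat p=c\,\hat k+s\,\hat r$, with $c=\cos\theta$ and $s=\sin\theta$. Let $\hat n$ be normal to the scattering plane, and set $\vec w=c\,\hat r-(s/\gamma)\,\hat k$. The known results~\cite{MP,AdN} can be written as
\begin{align}\label{born}
R_{\qqbar}&\propto Q\equiv\proj{\hat n}+\proj{\vec w}\,,\nonumber\\
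R_{gg}&\propto\beta^2s^2\,Q+(1-\beta^2)\big(\proj{0}+\beta^2\proj{\hat k}\big)\,.
\end{align}
The two terms in $R_{gg}$ come from gluons of unlike and like helicity, respectively.

\section{Cuts and Results}

Let $\hat\ell_1$ be the direction of the spin analyzer in the $t$ rest frame, and $\hat\ell_2$ minus its direction in the $\bar t$ rest frame. The decay distribution is
\beq\label{decay}
\frac{\d\sigma}{\d x\,\d\Omega_1\d\Omega_2}\propto\Tr\big[R\,(1+\kappa_1\hat\ell_1\cdot\vec\sigma)\otimes(1+\kappa_2\hat\ell_2\cdot\vec\sigma)\big]\,.
\eeq
The product of analyzing powers, $\kappa=\kappa_1\kappa_2$, is 1 for two leptons. It is 0.64 for one lepton and the optimal hadronic polarimeter of Ref.~\cite{Tweedie}. We define $z=\hat\ell_1\cdot\hat\ell_2$ and $\xi=(\hat\ell_1\cdot\hat k)(\hat\ell_2\cdot\hat k)$, and study the cuts
\begin{align}\label{cuts}
Z_{1,2,3}:&\quad z>z_0=0,\ 0.5,\ 0.8\,,\nonumber\\
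H_{1,2,3}:&\quad \xi>\xi_0=0,\ 0.2,\ 0.5\,.
\end{align}
They are imposed on top of an arbitrary selection on the momenta $x$, such as any of those in Refs.~\cite{AFL,boost,KR2}.

At fixed $z$, the average of $\hat\ell_{1i}\hat\ell_{2j}$ is $z\,\delta_{ij}/3$ and the polarization terms average to zero. Since $\sum_i\sigma_i\otimes\sigma_i=1-4\proj{0}$, Eqs.~(\ref{rule}) and (\ref{decay}) give
\beq\label{dz}
\frac{\d\sigma_-}{\d z}=\frac{\sigma_-}{2}\Big(1+\frac{\kappa z}{3}\Big)\,,\quad
\frac{\d\sigma_+}{\d z}=\frac{\sigma_+}{2}(1+\kappa Dz)\,.
\eeq
Here $D=(1-4f_0)/3$, and $f_0$ is the singlet fraction of the selected sample. This $D$ is the observable used to establish \ttbar\ entanglement~\cite{AdN,ATLASent}, so it can be taken from data. The second relation in Eq.~(\ref{dz}) needs no perturbative input. A cut $z>z_0$ multiplies $A_c$ by a gain $G$, with relative efficiency $\varepsilon$, where
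\beq\label{GZ}
G=\frac{1+\kappa\bar z/3}{1+\kappa D\bar z}\,,\qquad
\varepsilon=\frac{1-z_0}{2}\,(1+\kappa D\bar z)\,,
\eeq
and $\bar z=(1+z_0)/2$. The gain is the same for the SM and new physics contributions, and it exceeds one whenever $f_0>0$. For $\kappa=1$ and $z_0\to1$ it tends to $1/(1-f_0)$, which means that all singlet pairs have been removed at no cost in the asymmetry of the rest.

For $\xi$, the polarization terms cancel between $(\hat\ell_1,\hat\ell_2)$ and $(-\hat\ell_1,-\hat\ell_2)$. The relevant operator is $\sigma_k\otimes\sigma_k=1-2\proj{0}-2\proj{\hat k}$, and isotropic decays have the density $-\frac12\ln|\xi|$. When Eq.~(\ref{rule2}) holds as well as Eq.~(\ref{rule}), we find
\beq\label{GH}
G=\frac{1+\kappa\bar\xi}{1+\kappa C\bar\xi}\,,\qquad
\varepsilon=\frac{I}{2}\,(1+\kappa C\bar\xi)\,,
\eeq
with $I=1-\xi_0+\xi_0\ln\xi_0$ and $\bar\xi=(1-\xi_0^2+2\xi_0^2\ln\xi_0)/(4I)$. Here $C=\langle\sigma_k\otimes\sigma_k\rangle=2h-1$, where $h$ is the fraction of pairs with opposite helicities. For $\kappa=1$ the gain tends to $1/h$.

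\begin{table}[t]
\begin{tabular}{c||c|c||c|c}
\hline\hline
Cuts & \multicolumn{2}{c||}{dilepton} & \multicolumn{2}{c}{lepton\,+\,jets}\\
\cline{2-5}
 & $G$ & $\varepsilon$ & $G$ & $\varepsilon$\\
\hline\hline
$Z_1$ & ~1.32~ & ~0.44~ & ~1.20~ & ~0.46~\\
$Z_2$ & 1.52 & 0.21 & 1.31 & 0.22\\
$Z_3$ & 1.65 & 0.079 & 1.38 & 0.086\\
$z_0\to1$ & 1.75 & 0 & 1.43 & 0\\
\hline\hline
$H_1$ & 1.35 & 0.46 & 1.22 & 0.48\\
$H_2$ & 1.65 & 0.21 & 1.39 & 0.22\\
$H_3$ & 2.06 & 0.062 & 1.63 & 0.067\\
$\xi_0\to1$ & 2.86 & 0 & 2.03 & 0\\
\hline\hline
\end{tabular}
\caption{Gains and efficiencies for the inclusive 13~TeV sample, from Eqs.~(\ref{GZ}) and (\ref{GH}). The upper rows apply to the SM and to all three benchmarks. The lower rows apply to the contribution of $s$-channel or contact interactions. The errors on $D$ and $C$ change $G$ by at most 1.5\% and 6\%, respectively.}
\label{tab:incl}
\end{table}

Table~\ref{tab:incl} evaluates these formulas with the CMS measurements $D=-0.237\pm0.011$ and $C=-0.300\pm0.038$~\cite{CMSspin} (their $C_{kk}$ is $-C$). For comparison, in Table~II of Ref.~\cite{AFL}, requiring rather than allowing a forward top multiplies the SM asymmetry by 1.4\,--\,1.8, at a relative efficiency of 0.14\,--\,0.21. The dilepton cut $Z_2$ is about as effective, and it uses independent variables.

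A tighter cut on the momenta would also raise $A_c$, so the fair comparison is with the best such cut at equal efficiency. Let $x$ now stand for any set of infrared safe momentum variables, and let $a(x)=\Tr R_-/\Tr R_+$ be the local asymmetry. We may take $a\geq0$, since the sign of the counting can be chosen locally. Among selections with a given $\sigma_+$, the largest $A_c$ is obtained for $a(x)>\lambda$~\cite{NP}. Indeed, any other selection trades events with $a>\lambda$ for equally many with $a\leq\lambda$. By Eq.~(\ref{dz}), the same argument shows that the optimal selection on $x$ and $z$ is
\beq\label{opt}
a(x)\,\frac{1+\kappa z/3}{1+\kappa D(x)\,z}>\lambda'\,.
\eeq
This is strictly better, provided the boundary $a(x)=\lambda>0$ crosses a region where $a$ and $D$ are continuous and $f_0>0$. There the fraction in Eq.~(\ref{opt}) is bounded above one for $z>1/2$ and below one for $z<-1/2$. Replacing events just inside the boundary that have $z<-1/2$ by equally many just outside that have $z>1/2$ then increases $\sigma_-$ at fixed $\sigma_+$. By Eq.~(\ref{born}), $f_0>0$ wherever gluon fusion contributes.

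The statistical power increases too. For event weights $W$ and integrated luminosity ${\cal L}$, the squared significance of a small asymmetry is ${\cal L}\,(\int W\d\sigma_-)^2/\int W^2\d\sigma_+$. By the Cauchy--Schwarz inequality its maximum is ${\cal L}\int(\d\sigma_-)^2/\d\sigma_+$~\cite{AS}. With momenta alone this is ${\cal L}\int a^2\,\d\sigma_+$, which bounds what the methods of Refs.~\cite{AFL,boost,KR2,Bodek,CMSfit} can achieve. Including $z$ multiplies the integrand by
\begin{align}\label{K}
K&=\int_{-1}^1\frac{\d z}{2}\,\frac{(1+\kappa z/3)^2}{1+\kappa Dz}\nonumber\\
&=1+\kappa^2\Big(\frac13-D\Big)^2\int_{-1}^1\frac{\d z}{2}\,\frac{z^2}{1-\kappa^2D^2z^2}\nonumber\\
&\geq1+\frac{16}{27}\,\kappa^2f_0^2\,.
\end{align}
The same steps for $\xi$ give $K\geq1+\kappa^2(1-C)^2/9$. For $\kappa=1$ and the inclusive $D$ and $C$, these bounds are 1.11 and 1.19. The statistical gain is therefore modest, and the main benefit is the larger size of $A_c$.

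The spin cuts work especially well in the forward region singled out in Ref.~\cite{AFL}. Let $f_g$ be the $gg$ fraction at a given point, $u=\beta^2s^2$, and $N_g=1-\beta^4+u(2-u)$. Equation~(\ref{born}) gives
\begin{align}\label{local}
f_0&=f_g\,\frac{1-\beta^2}{N_g}\,,\nonumber\\
h&=(1+c^2)\left[\frac{1-f_g}{2-u}+\frac{f_g\,u}{N_g}\right].
\end{align}
As $\theta\to0$ we find $h\to1-f_g$, so the limiting gain is $1/(1-f_g)$. The $gg$ dilution is then removed completely, at any \mttbar. The reason is conservation of angular momentum along the beam. Two gluons have $J_z=0,\pm2$, so they produce only $S_k=0$, whereas the light quarks have $J_z=\pm1$ and produce only $S_k=\pm1$. This limit therefore also holds for the $Z'$ and the scalar. Table~\ref{tab:fwd} shows how it is approached. If the forward top decays hadronically, as in Ref.~\cite{AFL}, then $\kappa=0.64$, and the $Z_2$ and $H_3$ gains at 550~GeV and $15^\circ$ are 1.32 and 1.73.

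\begin{table}[t]
\begin{tabular}{c|c||c|c||c|c|c}
\hline\hline
\mttbar\,[GeV] & $\theta$ & $Z_2$ & $z_0\to1$ & $H_3$ & $\xi_0\to1$ & $G_*$\\
\hline\hline
450 & ~$30^\circ$~ & ~1.58~ & 1.85 & ~2.15~ & 3.08 & ~3.10~\\
450 & $15^\circ$ & 1.74 & 2.13 & 2.50 & 4.09 & 4.10\\
\hline
550 & $30^\circ$ & 1.38 & 1.53 & 1.85 & 2.37 & 2.39\\
550 & $15^\circ$ & 1.55 & 1.79 & 2.31 & 3.50 & 3.51\\
550 & $0^\circ$ & 1.66 & 1.99 & 2.74 & 5.00 & 5.00\\
\hline\hline
\end{tabular}
\caption{Gains at fixed forward kinematics, from Eqs.~(\ref{GZ}), (\ref{GH}), (\ref{local}), and (\ref{det}), for $\kappa=1$ and $m_t=172.5$~GeV. The value $f_g=0.8$ is an illustrative input, not a prediction. The last three columns refer to the axigluon interference term.}
\label{tab:fwd}
\end{table}

For the interference of QCD with a heavy axigluon, the optimization can be solved completely at leading order. In Eq.~(\ref{psi}), $F_A$ is then real and changes sign with the quark helicity, which turns the second term into a multiple of $\beta\,[c\,\vec\epsilon-(\hat k\cdot\vec\epsilon\,)\,\hat p]$. Summing over $\vec\epsilon=\hat n$ and $\vec\epsilon=c\,\hat r-s\,\hat k$ gives
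\beq
R_-\propto2c\,\proj{\hat n}+|\vec w\rangle\langle\hat r|+|\hat r\rangle\langle\vec w|\,.
\eeq
Define the correlation matrices $(C_\pm)_{ij}=\Tr(R_\pm\,\sigma_i\otimes\sigma_j)/\Tr R_\pm$. A triplet term $\proj{\vec d\,}$ contributes $\vec d^{\,2}\delta_{ij}-2d_id_j$ to the numerator, and $\proj{0}$ contributes $-\delta_{ij}$. Then $C_+$ follows from Eq.~(\ref{born}), and
\beq
(C_-)_{ij}=\hat k_i\hat k_j+\frac{\tan\theta}{2\gamma}\,\big(\hat k_i\hat r_j+\hat r_i\hat k_j\big)\,.
\eeq
The fully differential asymmetry is
\beq\label{full}
a(x)\,\frac{1+\kappa\,\hat\ell_1\cdot C_-\cdot\hat\ell_2}{1+\kappa\,\hat\ell_1\cdot C_+\cdot\hat\ell_2}\,.
\eeq
In dilepton events the other decay variables factor out of the matrix element. A cut on Eq.~(\ref{full}) is therefore optimal among all selections on the six-body final state, including likelihoods of the kind used in Ref.~\cite{BH}.

The fraction in Eq.~(\ref{full}) is at most $G$ for all directions exactly when the eigenvalues of the symmetric matrix $\kappa(GC_+-C_-)$ lie in $[1-G,\,G-1]$. For $c\neq0$, $f_g>0$, and $0<\beta<1$, the matrix $R_+$ has full rank, so $1\pm\kappa C_+$ are positive definite. The largest possible gain, $G_*$, is thus the largest root, for either sign, of
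\beq\label{det}
\det\big[G\,(1\pm\kappa C_+)-(1\pm\kappa C_-)\big]=0\,.
\eeq
Since $\hat n$ is an eigenvector of both $C_\pm$, this splits into a linear and a quadratic equation. Any analyzer acts as a mixture of ideal ones, so the value at $\kappa=1$ bounds every decay channel. At the points in Table~\ref{tab:fwd}, the limit of the simple helicity cut is within 1\% of this bound.

The sum rule also gives a different way to measure $A_c$. Let $D_>$ and $D_<$ be the values of $D$ for events with $\Delta>0$ and $\Delta<0$. By Eq.~(\ref{rule}), the two samples contain equal numbers of singlets, so their sizes are inversely proportional to $1-3D_>$ and $1-3D_<$. Hence, in any bin,
\beq\label{shape}
A_c=\frac{3\,(D_>-D_<)}{2-3\,(D_>+D_<)}\,.
\eeq
The right-hand side involves only the shapes of two $z$ distributions. An unknown difference between the efficiencies for the two signs of $\Delta$ cancels, as long as each is uniform over the bin and over the decay angles. Angle-dependent biases and migrations between the two signs do not cancel. The estimator $3z/\kappa$ of $D$ has variance $3/\kappa^2-D^2$, so for $N$ events the statistical error is
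\beq
\delta A_c=\frac{\sqrt{3/\kappa^2-D^2}}{(1/3-D)\sqrt N}\,.
\eeq
This is $3.0/\sqrt N$ for the inclusive dilepton sample.

One concern is that we have not shown Eq.~(\ref{rule}) at ${\cal O}(\alpha_s^4)$, and we do not expect it to be exact there. A violation requires real radiation, however. In $\qqbar\to\ttbar$ the initial quarks have opposite helicities and form a triplet, and the $CP$ eigenvalue of a fermion pair is $(-1)^{S+1}$, so QCD loops produce no singlet at any order. If singlets carry a fraction $\delta={\cal O}(\alpha_s)$ of $\sigma_-$, then $1/3$ is replaced by $(1-4\delta)/3$ in Eqs.~(\ref{dz}) and (\ref{GZ}). For example, $\delta=0.1$ would lower the dilepton $Z_2$ gain from 1.52 to 1.40. Comparing Eq.~(\ref{shape}) with the counted asymmetry would measure $\delta$.

Another concern is acceptance. Tight helicity cuts on forward tops favor decay products near the beam, so the limiting values in Table~\ref{tab:fwd} are bounds rather than experimental projections. Finding the best working point needs a detector simulation.

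\section{Conclusions}

We have shown that spin-singlet \ttbar\ pairs carry no charge asymmetry at the leading nonvanishing order in the SM, or in any model whose amplitude is a product of currents. Every selection on the top momenta, including the forward and high-mass cuts of Ref.~\cite{AFL}, can therefore be improved by the factor in Eq.~(\ref{GZ}), which is fixed by a spin correlation measurable in the same sample. Equations~(\ref{opt}) and (\ref{K}) show that even the optimal use of the momenta is surpassed. For $s$-channel new physics the gain is larger, and for an axial coupling Eqs.~(\ref{full}) and (\ref{det}) give the best that any selection can do at leading order. Since the sum rule holds point by point, it applies equally to the leading-order energy asymmetry in $\ttbar j$ events~\cite{BW} and to the asymmetry in $\ttbar\gamma$ production. ATLAS and CMS already measure $A_c$ and the distribution of $z$ separately, and our results motivate measuring $A_c$ in bins of $z$.

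\end{document}
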